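\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\dS}{\mathcal S}
\newcommand{\dU}{\mathcal U}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The Hunter-Saxton system and \\ the pseudosphere in null coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Lenells and Wunsch which identifies the periodic two-component Hunter-Saxton system with negative coupling as the geodesic equation of a pseudosphere. In null coordinates, the proof amounts to differentiating a product and a Wronskian. We also give a new proof of their theorem on global weak solutions: its hypotheses force $|\rho| = u_x+2$, so that $u$ solves a damped Burgers equation.
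\end{abstract}

\section{Introduction}

The subject of this paper is the periodic two-component Hunter-Saxton system with negative coupling constant,
\begin{equation}\label{2hs}
\begin{cases}
m_t + u m_x + 2u_x m - \rho\rho_x = 0, \qquad m = -u_{xx},\\
\rho_t + (u\rho)_x = 0,
\end{cases}
\qquad x \in S^1 = \R/\mathbb Z .
\end{equation}
As in \cite{LW}, we impose $u(t,0)=0$ and work with the integrated form
\begin{equation}\label{hs}
u_t + uu_x = F, \qquad \rho_t + (u\rho)_x = 0,
\end{equation}
where
$$
F(t,x) := \frac12\int_0^x (u_x^2-\rho^2)\,dy - \frac x2\int_{S^1}(u_x^2-\rho^2)\,dy .
$$
For $\rho=0$, this is the equation of Hunter and Saxton for director fields \cite{HS}. The system itself is a short-wave limit of the two-component Camassa-Holm system \cite{CI} and is related to the Gurevich-Zybin model \cite{P}.

Khesin and Misio\l ek \cite{KM} interpreted the scalar equation as a geodesic equation, and Lenells \cite{L1} showed that the underlying space is part of a sphere. He extended this to the system with positive coupling \cite{L3}, by a map that is a case of the Madelung transform \cite{KMM}. Weak geodesic flows were constructed in \cite{L2,W} and, more recently, for a magnetic variant in \cite{M}.

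For negative coupling, Lenells and Wunsch \cite{LW} proved that \eqref{hs} is the geodesic equation of a group which is isometric to an open subset of a pseudosphere. They also obtained global weak solutions from certain timelike geodesics. Their paper refers to \cite{L3} for the passage from geodesics to \eqref{hs}, and to \cite{L2,W} for the description of weak tangent spaces and the passage from weak geodesics to weak solutions. We prove both results without these references, using two observations.

First, write the Lagrangian variables as $\varphi_x = ab$ and $e^\alpha = a/b$. The metric is then $\int a_tb_t\,dx$, and the two equations in \eqref{hs} are the sum and the difference of $b(a_{tt}+ca)=0$ and $a(b_{tt}+cb)=0$, where $c$ is the energy. No Christoffel map has to be computed, and no Riccati equation has to be solved.

Second, the inequality $|\rho_0|\le u_{0x}+2$, under which the weak solutions are constructed, is necessarily an equality. The particles therefore move according to
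$$
\varphi(t,x) = x + \tfrac12(1-e^{-2t})\,u_0(x),
$$
and the nonlocal term $F$ is simply $-2u$. This leaves a linear transport problem along an explicit flow. We have not found this observation in the literature.

Several ingredients have precedents. The product-quotient substitution is the Hopf-Cole transformation familiar from Schr\"odinger bridges \cite{LL}. The combinations $u_x\pm\rho$, which correspond to $a$ and $b$, appear in \cite[Section 2]{LW}. The closest earlier argument is a remark in \cite[Section 4]{L3}, where the system with positive coupling is recovered by differentiating $\sqrt{\varphi_x}\,e^{i\alpha/2}$ twice. Linear second-order equations along characteristics are also used in \cite{S}. The time change $t\mapsto\frac12(1-e^{-2t})$ is the usual way of removing linear damping (cf.\ \cite{LW2}), and the use of test functions in Lemma \ref{transport} follows \cite{L2,W}.

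One statement in \cite{LW} needs a correction. The continuity equation for weak solutions is asserted there in $L_2$, which is false for some admissible data. We prove it in $H^{-1}$ for all admissible data, and in $L_2$ whenever $(u\rho)_x$ is locally integrable in time with values in $L_2$; see Remark \ref{L2rem}.

\subsection*{Outline of the paper}
Section \ref{explicit} contains the basic computation and the resulting solution formulae. In Section \ref{geometry}, we deduce the pseudosphere theorem, that is, Theorems 3.1 and 3.2 and Proposition 3.1 of \cite{LW}. In Section \ref{weak}, we prove Theorems 4.1 and 4.2 of \cite{LW}, with the correction just mentioned. The numbering is that of the arXiv version. The curvature computations and the symplectic quotient in \cite{LW} are not considered here.

\subsection*{Notation}
We write $H^s$ for the Sobolev space $H^s(S^1)$, $H_0^s$ for its subspace of functions vanishing at $0$, and $\|\cdot\|$ for the norm of $L_2=H^0$. The circle is parametrized by $[0,1]$. Compositions and inverses are taken in the space variable at fixed time.

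\section{Explicit solution formulae}\label{explicit}

Let $t\mapsto(a,b)$ be a $C^2$ curve in $C(S^1;\R^2)$ with $a,b>0$ and $\int_{S^1}ab\,dx=1$. Define
\begin{equation}\label{ab}
\varphi = \int_0^x ab\,dy, \qquad \alpha = \log\frac ab, \qquad (u,\rho)\circ\varphi = (\varphi_t,\alpha_t).
\end{equation}
Then $u$ is $C^1$ in $(t,x)$, and
\begin{equation}\label{first}
\varphi_x\,(u_x\circ\varphi) = \varphi_{tx} = a_tb+ab_t, \qquad
\varphi_x\,(\rho\circ\varphi) = \varphi_x\alpha_t = a_tb-ab_t .
\end{equation}
Subtracting the squares and dividing by $\varphi_x=ab$ gives
\begin{equation}\label{energy}
\varphi_x\,(u_x^2-\rho^2)\circ\varphi = \frac{\varphi_{tx}^2}{\varphi_x}-\alpha_t^2\varphi_x = 4a_tb_t .
\end{equation}
In particular,
$$
c(t) := \int_{S^1}a_tb_t\,dx = \frac14\int_{S^1}(u_x^2-\rho^2)\,dx .
$$

\begin{lem}\label{key}
Suppose that $\rho$ is $C^1$ in $(t,x)$. Then $(u,\rho)$ solves \eqref{hs} if and only if
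\begin{equation}\label{osc}
a_{tt}+ca = 0, \qquad b_{tt}+cb = 0 .
\end{equation}
In that case $c$ is constant.
\end{lem}

\begin{proof}
By \eqref{energy}, $F\circ\varphi = 2\int_0^x(a_tb_t-c\,ab)\,dy$. Moreover, $(u_t+uu_x)\circ\varphi = \varphi_{tt} = \int_0^x(ab)_{tt}\,dy$. The Leibniz rule and the time derivative of the second identity in \eqref{first} therefore give
\begin{align*}
(u_t+uu_x-F)\circ\varphi &= \int_0^x\bigl[\,b(a_{tt}+ca)+a(b_{tt}+cb)\,\bigr]\,dy,\\
\varphi_x\,\bigl(\rho_t+(u\rho)_x\bigr)\circ\varphi &= b(a_{tt}+ca)-a(b_{tt}+cb).
\end{align*}
Since $a,b>0$, both right-hand sides vanish identically exactly when \eqref{osc} holds. Finally, \eqref{osc} implies $c_t = -c\int_{S^1}(ab)_t\,dx = 0$.
\end{proof}

The solutions $C,S$ of $z_{tt}+cz=0$ with $C(0)=S_t(0)=1$ and $C_t(0)=S(0)=0$ are
$$
(C,S) = \begin{cases}
\bigl(\cos(\sqrt c\,t),\ \sin(\sqrt c\,t)/\sqrt c\,\bigr), & c>0,\\
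(1,\ t), & c=0,\\
\bigl(\cosh(\sqrt{-c}\,t),\ \sinh(\sqrt{-c}\,t)/\sqrt{-c}\,\bigr), & c<0.
\end{cases}
$$

\begin{prop}\label{formulae}
Let $(u,\rho)$ solve \eqref{hs} with data $(u_0,\rho_0)$, where $u,u_x,\rho$ are $C^1$ on $[0,T)\times S^1$ and $u(t,0)=0$. Then \eqref{ab} holds with
\begin{equation}\label{sol}
a = C+\frac{u_{0x}+\rho_0}{2}\,S, \qquad b = C+\frac{u_{0x}-\rho_0}{2}\,S, \qquad c = \frac14\int_{S^1}(u_{0x}^2-\rho_0^2)\,dx .
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ be the flow of $u$. Both $\log\varphi_x=\int_0^tu_x\circ\varphi\,dt'$ and $\alpha:=\int_0^t\rho\circ\varphi\,dt'$ are $C^2$ curves in $C(S^1)$. Apply Lemma \ref{key} to $(a,b)=\sqrt{\varphi_x}\,(e^{\alpha/2},e^{-\alpha/2})$, and read off the initial velocities from \eqref{first}.
\end{proof}

\section{The geometry of the Hunter-Saxton system}\label{geometry}

\subsection{Preliminaries}
We use two standard facts about Sobolev spaces. Here $\Diff_0^r=\{\id+h : h\in H_0^r,\ h_x>-1\}$.
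\begin{enumerate}[(S1)]
\item For $r>1/2$, $H^r$ is a Banach algebra embedded in $C(S^1)$, and $\exp$ is a smooth diffeomorphism of $H^r$ onto the open set of its positive elements.
\item For $r>3/2$, the map $(g,\varphi)\mapsto g\circ\varphi^{-1}$ is continuous from $H^r\times\Diff_0^r$ to $H^r$; see \cite{EM,IKT}.
\end{enumerate}
Fix $s>5/2$. The group $G^s=\Diff_0^s\times H^{s-1}$, with product $(\varphi,\alpha)(\psi,\beta)=(\varphi\circ\psi,\beta+\alpha\circ\psi)$, carries the right-invariant indefinite metric
\begin{equation}\label{metric}
\langle U,V\rangle_{(\varphi,\alpha)} = \frac14\int_{S^1}\Bigl(\frac{U_{1x}V_{1x}}{\varphi_x}-U_2V_2\,\varphi_x\Bigr)dx, \qquad U,V\in H_0^s\times H^{s-1}.
\end{equation}
Geodesics refer to a torsion-free connection compatible with the metric. By the Koszul formula and nondegeneracy, there is at most one such connection. Its existence will be seen below.

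\subsection{A pseudosphere}
On $H^{s-1}\times H^{s-1}$, put $\llangle f,g\rrangle=\int_{S^1}(f_1g_1-f_2g_2)\,dx$, and let
$$
\dS^{s-1}=\{f : \llangle f,f\rrangle=1\}, \qquad \dU^{s-1}=\{f\in\dS^{s-1} : f_1>|f_2|\}.
$$
The pseudosphere $\dS^{s-1}$ is a regular level set, with tangent space $f^\perp$ at $f$, and $\dU^{s-1}$ is open in it. In the null coordinates
$$
a=f_1+f_2, \qquad b=f_1-f_2,
$$
we have $\llangle f,f\rrangle=\int_{S^1}ab\,dx$, and $\dU^{s-1}$ is the part of $\dS^{s-1}$ where $a,b>0$.

\begin{thm}\label{isometry}
The map
$$
\Phi(\varphi,\alpha)=\sqrt{\varphi_x}\,\Bigl(\cosh\frac\alpha2,\ \sinh\frac\alpha2\Bigr)
$$
is an isometric diffeomorphism of $G^s$ onto $\dU^{s-1}$.
\end{thm}

\begin{proof}
In null coordinates, $\Phi$ is $(a,b)=\sqrt{\varphi_x}\,(e^{\alpha/2},e^{-\alpha/2})$, with inverse given by \eqref{ab}. Both maps are smooth by (S1). Integrating \eqref{energy} over $S^1$ shows that $\Phi$ preserves the squared length of the velocity of every smooth curve. By polarization, it is an isometry.
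\end{proof}

\subsection{Geodesics}
Differentiating in the ambient space and then applying the projection $Z\mapsto Z-\llangle Z,f\rrangle f$ defines a torsion-free metric connection on $\dS^{s-1}$. Its pullback by $\Phi$ is the required connection on $G^s$.

\begin{thm}\label{geodesics}
\begin{enumerate}[$(i)$]
\item For a $C^2$ curve $(\varphi,\alpha):J\to G^s$ on an open interval $J$, the pair $(u,\rho)=(\varphi_t,\alpha_t)\circ\varphi^{-1}$ belongs to
$$
C(J;H_0^s\times H^{s-1})\cap C^1(J;H_0^{s-1}\times H^{s-2}).
$$
The curve is a geodesic if and only if $(u,\rho)$ solves \eqref{hs}.
\item For $(u_0,\rho_0)\in H_0^s\times H^{s-1}$, there is a unique geodesic of $\dS^{s-1}$ with $f(0)=(1,0)$ and $f_t(0)=\frac12(u_{0x},\rho_0)$. With $c$ as in \eqref{sol}, it is
$$
f=\Bigl(C+\frac{u_{0x}}2\,S,\ \frac{\rho_0}2\,S\Bigr), \qquad t\in\R .
$$
\end{enumerate}
\end{thm}

\begin{proof}
A $C^2$ curve $f$ in $\dS^{s-1}$ is a geodesic exactly when $f_{tt}=\llangle f_{tt},f\rrangle f$. Differentiating $\llangle f,f\rrangle=1$ twice gives $\llangle f_{tt},f\rrangle=-\int_{S^1}a_tb_t\,dx=-c$. Thus the geodesic equation is \eqref{osc}.

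\smallskip\noindent{\it Proof of $(i)$.}
Since $H^{s-1}\subset C^1(S^1)$, the functions $u$ and $\rho$ are $C^1$ in $(t,x)$. The equivalence is therefore Lemma \ref{key}. As for the regularity, the chain rule gives
\begin{equation}\label{chain}
u_t=\varphi_{tt}\circ\varphi^{-1}-uu_x, \qquad \rho_t=\alpha_{tt}\circ\varphi^{-1}-u\rho_x .
\end{equation}
By (S2) with $r=s$ and $r=s-1$, the pairs $(u,\rho)$ and $(\varphi_{tt},\alpha_{tt})\circ\varphi^{-1}$ are continuous curves in $H_0^s\times H^{s-1}$. By (S1), $(u_t,\rho_t)$ is then continuous in $H_0^{s-1}\times H^{s-2}$, and integration in $t$ gives the claim.

\smallskip\noindent{\it Proof of $(ii)$.}
Along a geodesic, $c_t=-c\int_{S^1}(ab)_t\,dx=0$. Hence \eqref{osc} has constant coefficients, and $f$ must be the stated curve. Conversely, this curve satisfies $\llangle f,f\rrangle=C^2+cS^2=1$, because $\int_{S^1}u_{0x}\,dx=0$. Its acceleration $-cf$ is normal, so it is a geodesic.
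\end{proof}

\begin{rem}
By \eqref{chain}, the geodesic equation on $G^s$ can be written as
\begin{equation}\label{spray}
(\varphi_{tt},\alpha_{tt})=(F,\,-u_x\rho)\circ\varphi .
\end{equation}
The right-hand side is the term $\Gamma_{(\varphi,\alpha)}((\varphi_t,\alpha_t),(\varphi_t,\alpha_t))$ of \cite{LW}, so the two notions of geodesic agree.
\end{rem}

\section{Global weak solutions}\label{weak}

\subsection{Preliminaries}
We adopt the setting of \cite{LW}. The space $\mathcal M_{AC}$ consists of the pairs $(\varphi,\alpha)$, where $\varphi$ is a nondecreasing absolutely continuous map of $[0,1]$ onto itself and $\alpha\in L_2$. A tangent vector at $(\varphi,\alpha)$ is a pair $(u,\rho)\circ\varphi$ with $(u,\rho)\in H_0^1\times L_2$, and its squared length is $\frac14\int_{S^1}(u_x^2-\rho^2)\,dx$. The geodesic equation is \eqref{spray}, with time derivatives taken at almost every fixed $x$.

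Throughout this section, $(u_0,\rho_0)\in H_0^1\times L_2$ satisfies
\begin{enumerate}[$(A)$]
\item $c=\frac14\int_{S^1}(u_{0x}^2-\rho_0^2)\,dx=-1$,
\item $|\rho_0|\le u_{0x}+2$ almost everywhere.
\end{enumerate}
For $t\ge0$, we define $a,b$ by \eqref{sol}, with $C=\cosh t$ and $S=\sinh t$, and $\varphi,\alpha,u,\rho$ by \eqref{ab}. Since $\log(a/b)=2\operatorname{arctanh}(f_2/f_1)$, these are the functions considered in \cite{LW}. The next lemma shows that they are well defined.

\begin{lem}\label{rigid}
Equality holds in $(B)$ almost everywhere. Moreover, $a,b>0$ almost everywhere, and with $\tau=\frac12(1-e^{-2t})$,
\begin{equation}\label{line}
\varphi=x+\tau u_0, \qquad \varphi_x\ge e^{-2t}, \qquad \alpha_t=\frac{\rho_0}{\varphi_x}.
\end{equation}
\end{lem}

\begin{proof}
The function $(u_{0x}+2)^2-\rho_0^2$ is nonnegative by $(B)$, and its integral is $4c+4=0$ by $(A)$. Hence $\rho_0=\sigma(u_{0x}+2)$ almost everywhere, with $\sigma(x)=\pm1$. By \eqref{sol},
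$$
(a,b)=\bigl(e^t(1+\tau u_{0x}),\ e^{-t}\bigr) \quad\text{where } \sigma=1,
$$
and $a,b$ are interchanged where $\sigma=-1$. In both cases $ab=1+\tau u_{0x}\ge1-2\tau=e^{-2t}$, and $\alpha=\sigma(2t+\log\varphi_x)$. The formula for $\alpha_t$ now follows from
\begin{equation}\label{inv}
\varphi_{tx}+2\varphi_x=u_{0x}+2=|\rho_0|. \qedhere
\end{equation}
\end{proof}

Thus $\varphi(t,\cdot)$ is an absolutely continuous homeomorphism of $[0,1]$ with Lipschitz inverse. Both maps preserve null sets, and the substitution $y=\varphi(t,x)$ is valid in Lebesgue integrals. The map $(t,x)\mapsto(t,\varphi(t,x))$ is a continuous bijection of each compact set $[0,T]\times[0,1]$, hence a homeomorphism. Consequently,
\begin{equation}\label{u}
u=e^{-2t}\,u_0\circ\varphi^{-1}
\end{equation}
is bounded and continuous on $[0,\infty)\times S^1$.

\begin{lem}\label{transport}
Let $h\in L_2$, and define $G$ by $G(t,\varphi(t,x))=\int_0^xh\,dy$. Then $G(t)\in H^1(0,1)$,
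$$
G_x\circ\varphi=h/\varphi_x, \qquad \|G_x(t)\|\le e^t\|h\|,
$$
the map $t\mapsto G_x(t)$ is weakly continuous in $L_2$, and
\begin{equation}\label{tr}
G(t)=G(0)-\int_0^t uG_x\,dt' \quad\text{in } L_2 .
\end{equation}
\end{lem}

\begin{proof}
Put $k=(h/\varphi_x)\circ\varphi^{-1}$. Substitution gives $\|k\|^2=\int_0^1h^2/\varphi_x\,dx\le e^{2t}\|h\|^2$ and $\int_0^{\varphi(t,x)}k\,dy=\int_0^xh\,dy$. Hence $G_x=k$. For $\theta\in C([0,1])$, it also gives
$$
\int_0^1G_x\,\theta\,dy=\int_0^1h\,(\theta\circ\varphi)\,dx,
$$
which is continuous in $t$. Thus $G_x$ and $uG_x$ are locally bounded and weakly continuous in $L_2$, and so locally Bochner integrable by Pettis' theorem. With $\Theta(y)=\int_y^1\theta\,dz$, we have $\int_0^1G\theta\,dy=\int_0^1G_x\Theta\,dy$. Therefore
$$
\frac{d}{dt}\int_0^1G\,\theta\,dy=\frac d{dt}\int_0^1h\,(\Theta\circ\varphi)\,dx=-\int_0^1h\,\bigl((u\theta)\circ\varphi\bigr)\,dx=-\int_0^1uG_x\,\theta\,dy .
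$$
Integration in $t$ proves \eqref{tr}.
\end{proof}

By \eqref{u}, the choice $h=u_{0x}$ gives $G=e^{2t}u$. By \eqref{line}, the choice $h=\rho_0$ gives a function $G=R$ with $R_x=\rho$.

\subsection{Weak geodesic flow}

\begin{thm}\label{wgf}
Assume $(A)$ and $(B)$. For every $t\ge0$:
\begin{enumerate}[$(i)$]
\item $(\varphi,\alpha)\in\mathcal M_{AC}$;
\item $(\varphi_t,\alpha_t)$ is tangent to $\mathcal M_{AC}$ at $(\varphi,\alpha)$;
\item $\int_{S^1}(u_x^2-\rho^2)\,dx=-4$, so that this vector has squared length $-1$;\footnote{The value $-4$ given for the squared length in \cite{LW} omits the factor $\frac14$ in the metric.}
\item the geodesic equation \eqref{spray} holds.
\end{enumerate}
\end{thm}

\begin{proof}
Statement $(i)$ follows from \eqref{line}, which gives $|\alpha|\le te^{2t}|\rho_0|$. Statement $(ii)$ follows from Lemma \ref{transport} with the two choices of $h$ above. Dividing \eqref{inv} by $\varphi_x$, we find $|\rho|=u_x+2$, and hence
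\begin{equation}\label{local}
u_x^2-\rho^2=-4u_x-4, \qquad F=-2u .
\end{equation}
This proves $(iii)$. Finally, \eqref{line} gives $\varphi_{tt}=-2\varphi_t=F\circ\varphi$ and $\alpha_{tt}=-\rho_0\varphi_{tx}/\varphi_x^2=-(u_x\rho)\circ\varphi$, which is $(iv)$.
\end{proof}

\begin{defn}\label{def}
A pair $(u,\rho)$ is a \emph{global weak solution} with data $(u_0,\rho_0)$ if
\begin{enumerate}[$(a)$]
\item $u(t)\in H^1$ for all $t\ge0$;
\item $u$ is continuous on $[0,\infty)\times S^1$, $u(0)=u_0$, and $\rho(0)=\rho_0$ almost everywhere;
\item $u_x,\rho\in L^\infty([0,\infty);L_2)$;
\item $u$ and $\rho$ are absolutely continuous in time with values in $L_2$ and $H^{-1}$, respectively, and the two equations \eqref{hs} hold in these spaces for almost every $t$.
\end{enumerate}
\end{defn}

\begin{thm}\label{gws}
Assume $(A)$ and $(B)$. Then $(u,\rho)$ is a global weak solution with data $(u_0,\rho_0)$, and $\int_{S^1}(u_x^2-\rho^2)\,dx=-4$ for all $t\ge0$. Moreover,
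$$
u_t+uu_x=-2u, \qquad |\rho|=u_x+2, \qquad \|u_x(t)\|\le e^{-t}\|u_{0x}\| .
$$
\end{thm}

\begin{proof}
Conditions $(a)$ and $(b)$, the conservation law and the identity $|\rho|=u_x+2$ have already been obtained. Lemma \ref{transport} for $G=e^{2t}u$ gives the decay estimate. Since $\|\rho\|^2=\|u_x\|^2+4$ and both functions are weakly continuous in $t$, condition $(c)$ follows.

For $G=e^{2t}u$ and $G=R$, equation \eqref{tr} says that $u$ and $R$ are locally absolutely continuous in $L_2$, with
$$
u_t+uu_x=-2u, \qquad R_t+u\rho=0 \qquad\text{for almost every } t .
$$
By $(c)$ and \eqref{u}, both time derivatives are $O(e^{-2t})$ in $L_2$, so the absolute continuity holds on all of $[0,\infty)$. The first equation is $u_t+uu_x=F$, by \eqref{local}. The function $R(t)-R(0)$ vanishes at $x=0$ and $x=1$, so its derivative on the circle is $\rho(t)-\rho_0$. Applying the bounded operator $\partial_x:L_2\to H^{-1}$, we obtain
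\begin{equation}\label{cont}
\rho(t)=\rho_0-\int_0^t(u\rho)_x\,dt' \quad\text{in } H^{-1}.
\end{equation}
This completes the proof of $(d)$.
\end{proof}

\begin{rem}\label{L2rem}
Definition \ref{def} differs from that of \cite{LW} only in having $H^{-1}$ instead of $L_2$ for $\rho$ in $(d)$. The change is necessary. Take
$$
u_0=\frac{\sin2\pi x}{2\pi}, \qquad \rho_0=\sigma(x)(2+\cos2\pi x), \qquad
\sigma=\begin{cases}1&\text{on }(0,\frac14),\\-1&\text{on }(\frac14,1).\end{cases}
$$
These data satisfy $(A)$ and $(B)$, and $u$ is smooth. At the point $\varphi(t,\frac14)$ we have $u=e^{-2t}/2\pi\ne0$, while $\rho$ jumps from $2$ to $-2$. Hence $(u\rho)_x$ contains a Dirac mass at every time, and the continuity equation cannot hold in $L_2$.

On the other hand, \eqref{cont} shows that $\rho$ is locally absolutely continuous in $L_2$, and solves its equation there, if and only if $(u\rho)_x\in L^1_{\rm loc}([0,\infty);L_2)$. Thus the $L_2$ statement is recovered in every case in which it can hold. This includes all admissible data with $\rho_0\in H^1$. Indeed, $u_{0x}=|\rho_0|-2$ then lies in $H^1$, so $u$ and $\rho=(\rho_0/\varphi_x)\circ\varphi^{-1}$ are bounded in $H^1$ on bounded time intervals.
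\end{rem}

\begin{rem}
Lemma \ref{rigid} has a geometric explanation. We have $(a,b)=e^{-t}(1,1)+(P,Q)\sinh t$, where $P,Q=1+\frac12(u_{0x}\pm\rho_0)$. The asymptotic direction of a timelike geodesic is null, so $\int_{S^1}PQ\,dx=0$. Condition $(B)$ says that $P,Q\ge0$. At almost every point, one of the two must therefore vanish.
\end{rem}

\end{document}
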